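\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rank}{\operatorname{rank}}
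\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}

\begin{document}

\title[Positroid varieties and quiver invariants]{Log-concavity and regularity for positroid varieties and quiver invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tangent cone of a positroid variety at any torus-fixed point has a log-concave $h$-vector. We write each entry of this vector as a Chern number, and deduce that the Castelnuovo--Mumford regularity is the rank of an explicit linear map. The same method gives log-concavity, and a closed formula for the regularity, for the ring of path invariants of any acyclic quiver. In particular, every unit flow polytope has a log-concave $h^*$-vector.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Positroid varieties} are the subvarieties of the Grassmannian defined by Knutson--Lam--Speyer \cite{KLS13} through rank conditions on cyclically consecutive columns, following Postnikov \cite{Postnikov}. Snider \cite{Snider} showed that the affine patch of a positroid variety around a torus-fixed point is a \emph{Kazhdan--Lusztig variety} in the affine flag variety, lying in the cell of a $321$-avoiding affine permutation. These patches are thus cyclic counterparts of the $321$-avoiding Kazhdan--Lusztig varieties studied by Robichaux \cite{Robichaux}. Up to affine factors, they include matrix Schubert varieties and all patches of Grassmannian Schubert varieties.

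Each patch is a Cohen--Macaulay cone, so its Hilbert series is encoded by an \emph{$h$-vector}. The length of this vector determines the \emph{Castelnuovo--Mumford regularity}, and its sum is the multiplicity. Stanley \cite{Stanley} conjectured that the $h$-vector of any standard graded Cohen--Macaulay domain is log-concave. This is false in general \cite{NR}, and Ferroni \cite{Ferroni} recently showed that even unimodality fails for normal toric rings. It remains to understand which natural families have the property.

We prove log-concavity for two large families. The first consists of all patches of positroid varieties. The second consists of the rings of path invariants of acyclic quivers, which generalize both determinantal rings and Ehrhart rings of unit flow polytopes. In each case we identify the $h$-vector with a sequence of Chern numbers, and this also computes the regularity.

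\subsection{Summary of Results}
Let $\Pi_f\subseteq\mathrm{Gr}(k,n)$ be a positroid variety, and let $I$ index a torus-fixed point of $\Pi_f$. Write $\cN_{f,I}$ for the patch at this point and $R_{f,I}$ for its coordinate ring.

\begin{theorem}\label{thm:main}
The $h$-vector of $R_{f,I}$ is given by
\[
h_j=\int_{M}c_{m-j}(\cA)\,c_j(\cB).
\]
It is log-concave: $h_j^2\geq h_{j-1}h_{j+1}$ for all $j\geq1$. In particular, it is unimodal.
\end{theorem}

Here $M$ is a smooth projective variety of dimension $m$ which parametrizes cycles of flags, and $\cA,\cB$ are sums of dual tautological bundles. These are defined in Section~\ref{sec:constr}. Theorem~\ref{thm:main} is proven in Section~\ref{sec:proofs}.

\begin{example}\label{ex:intro}
Let $\Pi_f\subset \mathrm{Gr}(3,6)$ be the locus where each of the column triples $234$, $456$, $612$ is dependent, and take $I=\{1,3,5\}$. Then $\cN_{f,I}\subset\C^9$ is cut out by
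\[
z_{12}z_{54}-z_{14}z_{52},\qquad z_{14}z_{36}-z_{16}z_{34},\qquad z_{36}z_{52}-z_{32}z_{56}.
\]
Its $h$-vector is $(1,3,3,1)$. We recover this from Theorem~\ref{thm:main} in Example~\ref{ex:finish}.
\end{example}

To state the regularity formula, let $x\in\cN_{f,I}$ be a general point, with columns $x_j\in\C^k$ indexed cyclically. For $1\le i\le n$, let $\varphi_i$ be a general linear form on $\C^k$ that vanishes on $x_i,\dots,x_{f(i)}$. Define a linear map on the tangent space $T_x\cN_{f,I}$ by
\[
\Theta(\dot x):=\big(\varphi_i(\dot x_j)\big)_{1\le i\le n,\ i\le j\le f(i)}.
\]

\begin{corollary}\label{cor:reg}
The regularity and the $a$-invariant of $R_{f,I}$ are
\[
\reg(R_{f,I})=\rank\Theta\qquad\text{and}\qquad a(R_{f,I})=-\dim\ker\Theta.
\]
\end{corollary}

Now let $Q$ be a finite quiver without oriented cycles, and let $\alpha$ be a dimension vector. Call a vertex \emph{inner} if it is neither a source nor a sink. Let $R_{Q,\alpha}$ be the ring of polynomial functions on representations of dimension $\alpha$ that are invariant under change of basis at the inner vertices. Summing over arrows, set
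\[
\inn_i:=\sum_{j\to i}\alpha_j\qquad\text{and}\qquad \out_i:=\sum_{i\to j}\alpha_j.
\]
We may always assume that $\alpha$ is \emph{reduced}, meaning that $\alpha_i\le\min(\inn_i,\out_i)$ at each inner vertex; see Section~\ref{sec:quiverDef}.

\begin{theorem}\label{thm:quiver}
The $h$-vector of $R_{Q,\alpha}$ is log-concave. If $\alpha$ is reduced, then
\[
\reg(R_{Q,\alpha})=\sum_{i}\alpha_i(\inn_i-\alpha_i)\;-\;\max_{\gamma\hookrightarrow\alpha}\ \sum_{i}\gamma_i(\inn_i-\out_i).
\]
\end{theorem}

Both sums run over the inner vertices. The notation $\gamma\hookrightarrow\alpha$ means that, on the subquiver of inner vertices, every representation of dimension $\alpha$ has a subrepresentation of dimension $\gamma$. Taking each $\alpha_i=1$ gives the following.

\begin{corollary}\label{cor:flow}
The unit flow polytope of any acyclic directed graph has a log-concave $h^*$-vector.
\end{corollary}

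Theorem~\ref{thm:quiver} and Corollary~\ref{cor:flow} are proven in Section~\ref{sec:quiver}.

\subsection{Context in Literature}
The regularity of matrix Schubert varieties was determined by Pechenik--Speyer--Weigandt \cite{PSW}, and that of Grassmannian Schubert patches by Rajchgot--Robichaux--Weigandt \cite{RRW}. For pairs of $321$-avoiding permutations, Robichaux \cite{Robichaux} expresses the regularity through the largest size of a $K$-skew excited Young diagram. She also gives an algorithm that finds this size for a class containing the two-sided ladders. For positroid patches, Snider \cite{Snider} gives a Gr\"obner degeneration to a subword complex, and Billey--Weaver \cite{BW} characterize smoothness. We are not aware of an earlier result on the shape of their $h$-vectors in general.

Conca and Herzog conjectured log-concavity for ladder determinantal rings, and Rubey \cite{Rubey} gave an injective proof for $2\times2$ minors. The closest work in method is that of Nguyen-Dang--Wang \cite{NW}. They realize Grothendieck polynomials by Chern classes of globally generated bundles on Bott--Samelson varieties, and so prove that their normalized homogenizations are Lorentzian. For a matrix Schubert variety, this concerns the expansion of the $h$-polynomial in powers of $t-1$. Log-concavity of that expansion is weaker than log-concavity of the $h$-vector.

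Several ingredients are known. The substitution $X=1+y$ turns Euler characteristics into intersection numbers in the work of Berget--Eur--Spink--Tseng \cite{BEST}, and it is also behind the Lidskii formula for flow polytopes \cite{BV}. Hodge-theoretic inequalities for Chern classes are used in \cite{BEST,NW}. Cycles of flags describe open positroid varieties in \cite{STWZ,CGGS}, and the tower in Section~\ref{sec:quiver} is due to Reineke \cite{Reineke}. Our main step is the substitution $X=(1+y)/(1+ty)$, in which $t$ is the variable of the Hilbert series itself. It produces the $h$-vector directly.

\subsection{Outline}
Section~\ref{sec:comb} recalls positroid varieties and attaches flags to their points. Section~\ref{sec:alg} collects what we need about $h$-vectors and Chern numbers. In Section~\ref{sec:main} we construct $M$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:reg}. Section~\ref{sec:quiver} treats quiver invariants and flow polytopes.

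\section{Combinatorial Background}\label{sec:comb}
We work over $\C$. Fix $0<k<n$ and write $[n]=\{1,\dots,n\}$.

\subsection{Positroid varieties}
Represent a point of $\mathrm{Gr}(k,n)$ by a $k\times n$ matrix $x$ of rank $k$. Extend its columns by $x_{i+n}=x_i$. Let $x_{[i,j]}\subseteq\C^k$ be the span of $x_i,\dots,x_j$, which is zero when $j<i$. Define
\[
f_x(i):=\min\{j\ge i \, : \, x_i\in x_{[i+1,j]}\}.
\]
For $j\ge i$, the difference $\dim x_{[i,j]}-\dim x_{[i+1,j]}$ is $1$ if $j<f_x(i)$ and is $0$ otherwise. Hence $f_x$ and the numbers $\dim x_{[i,j]}$ determine each other.

Let $f$ be a function of the form $f_x$. The \mydef{open positroid variety} is $\Pi_f^\circ:=\{x : f_x=f\}$, and the \mydef{positroid variety} $\Pi_f$ is its closure.

\begin{theorem}[\cite{KLS13,KLS14}]\label{thm:KLS}
The variety $\Pi_f^\circ$ is smooth and irreducible. The variety $\Pi_f$ is normal and Cohen--Macaulay, and it has rational singularities.
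\end{theorem}

The torus-fixed points of $\Pi_f$ are indexed by the $k$-subsets $I\subset[n]$ whose columns form a basis at a general point of $\Pi_f$. Fix such an $I$, and index the standard basis of $\C^k$ as $(e_p)_{p\in I}$. Let $U_I$ be the affine space of matrices with $x_p=e_p$ for $p\in I$. The \mydef{patch} of $\Pi_f$ at $I$ is $\cN_{f,I}:=\Pi_f\cap U_I$. It is stable under scaling the columns outside $I$. Therefore $R_{f,I}:=\C[\cN_{f,I}]$ is a standard graded domain, and $\cN_{f,I}$ is its own tangent cone at the origin.

\subsection{Linked flags}
Let $F,F'$ be complete flags in $\C^k$, and let $0\le\mu\le k$. We say $F$ is \mydef{$\mu$-linked} to $F'$ if
\[
F'_{a-1}\subset F_a\ \text{ for }1\le a<\mu,\qquad\text{and}\qquad F_a=F'_a\ \text{ for }a\ge\mu.
\]
The link is \mydef{strict} if $F_a\ne F'_a$ for $1\le a<\mu$. A strict link satisfies
\begin{equation}\label{eq:strict}
F_a=F_1\oplus F'_{a-1}\qquad\text{for }1\le a\le\mu.
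\end{equation}
Indeed, if \eqref{eq:strict} holds for some $a<\mu$, then $F_1\subset F'_a$ would force $F_a=F'_a$. So $F_1\not\subset F'_a$, and \eqref{eq:strict} holds for $a+1$.

For a matrix $x$ of rank $k$, the spaces $x_{[i,j]}$ with $j\ge i-1$ form a complete flag, which we denote $F^i(x)$. Set
\[
\mu_i:=\dim x_{[i,f(i)]}\qquad\text{for }x\in\Pi_f^\circ.
\]
This depends only on $f$. It is zero exactly when $x_i=0$ on $\Pi_f$, so $\mu_p>0$ for $p\in I$.

\begin{lemma}\label{lem:flags}
Let $x$ be a $k\times n$ matrix of rank $k$, and let $(F^i)$ be an $n$-periodic sequence of complete flags. The following are equivalent:
\begin{enumerate}
\item[(i)] $x\in\Pi_f^\circ$, and $F^i=F^i(x)$ for each $i$.
\item[(ii)] For each $i$, the flag $F^i$ is strictly $\mu_i$-linked to $F^{i+1}$. Further, $x_i=0$ if $\mu_i=0$, and $x_i$ spans $F^i_1$ if $\mu_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
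Assume (i). If $\mu_i=0$, then $x_i=0$ and $F^i=F^{i+1}$. Otherwise the definition of $f(i)$ shows that $x_i$ lies in $F^{i+1}_{\mu_i}$ but not in $F^{i+1}_{\mu_i-1}$. The nonzero members of $F^i$ arise by adding $x_i$ to the members of $F^{i+1}$. This gives (ii).

Assume (ii). We show by induction on $j-i$ that $x_{[i,j]}$ is a member of $F^i$. Suppose $x_{[i+1,j]}=F^{i+1}_a$. If $a\ge\mu_i$, then $x_i\in F^i_a=F^{i+1}_a$, so $x_{[i,j]}=F^i_a$. If $a<\mu_i$, then $x_{[i,j]}=F^i_{a+1}$ by \eqref{eq:strict}. This completes the induction and shows $F^i=F^i(x)$. It also computes every $\dim x_{[i,j]}$ from the numbers $\mu_i$ alone. Since points of $\Pi_f^\circ$ satisfy (ii), they have the same dimensions as $x$. Thus $f_x=f$.
\end{proof}

\begin{example}\label{ex:mu}
In Example~\ref{ex:intro}, we have $(f(1),\dots,f(6))=(5,4,7,6,9,8)$ and $(\mu_1,\dots,\mu_6)=(3,2,3,2,3,2)$.
\end{example}

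\section{Regularity, $h$-vectors, and Chern Numbers}\label{sec:alg}

\subsection{Regularity and $h$-vectors}
Let $R$ be a standard graded Cohen--Macaulay algebra of Krull dimension $d$. Its Hilbert series has the form
\[
\Hilb(R;t)=\sum_{e\ge0}\dim(R_e)\,t^e=\frac{h_0+h_1t+\dots+h_rt^r}{(1-t)^d},\qquad h_r\neq0.
\]
The sequence $(h_0,\dots,h_r)$ is the \mydef{$h$-vector} of $R$, and we set $h_j=0$ for $j>r$. As $R$ is Cohen--Macaulay, its \mydef{Castelnuovo--Mumford regularity} and \mydef{$a$-invariant} are
\begin{equation}\label{eq:reg}
\reg(R)=r\qquad\text{and}\qquad a(R)=r-d;
\end{equation}
see \cite[Section 3.1]{Robichaux}.

\subsection{Chern numbers}
We use two results. The first is the Khovanskii--Teissier inequality \cite[Section 1.6]{Lazarsfeld}: for nef classes $\xi,\zeta$ on an irreducible projective variety $P$, the numbers $\int_P\xi^{\dim P-j}\zeta^j$ form a nonnegative log-concave sequence. The second is \cite[Theorem A]{CCLMZ}. Let $P$ be an irreducible subvariety of a product of two projective spaces with hyperplane classes $\xi,\zeta$, and let $u+v=\dim P$. Then $\int_P\xi^u\zeta^v>0$ if and only if the two projections of $P$ have dimensions at least $u$ and $v$, respectively.

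Let $M$ be a smooth irreducible projective variety of dimension $m$, and let $\cB=\cO_M^N/\cK$ be a globally generated vector bundle. Given $p\in M$ and $g\in\cK_p$, extend $g$ to a local section of $\cK$, viewed as a map to $\C^N$. Its derivative at $p$, taken modulo $\cK_p$, is a linear map
\[
\theta_{p,g}:T_pM\to\cB_p
\]
that does not depend on the extension. Let $\rho(\cB)$ be the largest rank of $\theta_{p,g}$. This rank is attained for general $(p,g)$.

\begin{proposition}\label{prop:chern}
Let $\cA$ be a second globally generated bundle on $M$, and set $h_j=\int_Mc_{m-j}(\cA)c_j(\cB)$ for $0\le j\le m$. Suppose $h_0>0$. Then the sequence $(h_j)$ is nonnegative and log-concave, and $h_j>0$ if and only if $j\le\rho(\cB)$.
\end{proposition}

\begin{proof}
Write $\cA=\cO_M^{N'}/\cK'$. Adding a trivial summand to both $\cO_M^N$ and $\cK$ changes neither $\cB$ nor $\rho(\cB)$. So we may assume that $\cK'$ and $\cK$ have ranks $a+1$ and $b+1$ with $a,b\ge0$. Let $P=\PP(\cK')\times_M\PP(\cK)$ be the product of the bundles of lines. It maps to $\PP^{N'-1}\times\PP^{N-1}$, and we let $\xi,\zeta$ be the pullbacks of the hyperplane classes. Since $c(\cK')^{-1}=c(\cA)$ and $c(\cK)^{-1}=c(\cB)$, the projective bundle formula gives
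\[
h_j=\int_P\xi^{a+m-j}\zeta^{b+j}.
\]
The Khovanskii--Teissier inequality proves the first claim.

As $h_0>0$, the variety $P$ is generically finite over its image, and its first projection has dimension at least $a+m$. By \cite[Theorem A]{CCLMZ}, $h_j>0$ if and only if the second projection has dimension at least $b+j$. This projection is the projectivized image of the total space of $\cK$ in $\C^N$. The map from the total space to $\C^N$ has differential of rank $b+1+\rank\theta_{p,g}$ at $(p,g)$. By generic smoothness, the second projection has dimension $b+\rho(\cB)$.
\end{proof}

\subsection{A change of variables}
For indeterminates $y$ and $t$, set
\[
X(y):=\frac{1+y}{1+ty}.
\]
Clearing denominators verifies the two identities
\begin{equation}\label{eq:mobius}
1-\frac{X(y')}{X(y)}=\frac{(1-t)(y-y')}{(1+y)(1+ty')}
\qquad\text{and}\qquad
1-tX(y)=\frac{1-t}{1+ty}.
\end{equation}
The first converts a denominator from $K$-theory into one from cohomology. The second removes the dependence on $y$ from the poles of a Hilbert series. Below we write $c_t(\cB)=\sum_jc_j(\cB)t^j$.

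\section{Main Construction and Proofs}\label{sec:main}
Fix $f$ and $I$ throughout this section, and abbreviate $\cN=\cN_{f,I}$ and $R=R_{f,I}$. Let $T\subset\GL_k$ be the diagonal torus, with Lie algebra $\mathfrak t$.

\subsection{Main Construction}\label{sec:constr}

\begin{construction}\label{constr}
Let $M$ be the projective variety of $n$-periodic sequences $F=(F^i)$ of complete flags in $\C^k$ such that:
\begin{itemize}
\item $F^i$ is $\mu_i$-linked to $F^{i+1}$ for each $i$, and
\item $F^p_1=\C e_p$ for each $p\in I$.
\end{itemize}
Let $M^\circ\subseteq M$ be the open set where every link is strict. Define subbundles of the trivial bundle $\C^k$ on $M$ by
\[
L_i:=F^i_1,\qquad A_i:=F^{i+1}_{\mu_i-1},\qquad B_i:=F^i_{\mu_i},
\]
where $A_i=0$ if $\mu_i=0$. The bundles
\[
\cA:=\bigoplus_{i\in[n]}A_i^*\qquad\text{and}\qquad\cB:=\bigoplus_{i\in[n]}B_i^*
\]
are globally generated. Finally, let $J:=\{j\in[n]\setminus I : \mu_j>0\}$ and
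\[
Y:=\{(F,x)\in M\times U_I \, : \, x_j\in L_j\text{ for }j\in J,\text{ and }x_j=0\text{ if }\mu_j=0\}.
\]
Thus $Y$ is the total space of $\bigoplus_{j\in J}L_j$. The projection $\pi:Y\to U_I$ is proper.
\end{construction}

When $F^i=F^i(x)$ for some $x\in\Pi_f^\circ$, we have $A_i=x_{[i+1,f(i)-1]}$ and $B_i=x_{[i,f(i)]}$. The torus $T$ acts on $M$. Its fixed points consist of coordinate flags, so they are finite in number.

\begin{lemma}\label{lem:smooth}
The variety $M$ is smooth of pure dimension, and $M^\circ$ is dense in $M$. At a $T$-fixed point $F$, there is an isomorphism of $T$-modules
\begin{equation}\label{eq:tangent}
T_FM\oplus\mathfrak{gl}_k/\mathfrak t\;\cong\;\bigoplus_{i\in[n]}\ \bigoplus_{a=1}^{\mu_i-1}\Hom\big(F^i_a/F^{i+1}_{a-1},\,F^i_{a+1}/F^i_a\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be the variety of sequences $(F^1,\dots,F^{n+1})$ in which $F^i$ is $\mu_i$-linked to $F^{i+1}$ for $i\in[n]$. Starting from $F^{n+1}$, we can choose the spaces $F^i_a$ in the order $i=n,\dots,1$ and $a=\mu_i-1,\dots,1$. Each choice is that of a line in the plane $F^i_{a+1}/F^{i+1}_{a-1}$. So $\widetilde Z$ is a tower of $\PP^1$-bundles over the flag variety, and its relative tangent lines are the summands on the right of \eqref{eq:tangent}. The condition $F^i_a=F^{i+1}_a$ selects a section of one of these bundles. It therefore defines a smooth divisor $D_{i,a}\subset\widetilde Z$.

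Let $Z\subset\widetilde Z$ be the locus where $F^1=F^{n+1}$ and the lines $F^p_1$ with $p\in I$ span $\C^k$. Fix a point of $Z$, and let $\mathfrak b_i$ be the Lie algebra of the stabilizer of $F^i$. Take $i\in[n]$ and $g\in\GL_k$ stabilizing $F^{i+1}$. Apply $g$ to $F^1,\dots,F^i$ and leave the other flags alone. This operation stays in $\widetilde Z$, and it stays in every divisor $D_{j,a}$ through our point. Hence, with $F^{n+1}$ held fixed, $F^1$ can be moved in every direction of $(\mathfrak b_1+\dots+\mathfrak b_n)/\mathfrak b_1$.

We claim $\mathfrak b_1+\dots+\mathfrak b_n=\mathfrak{gl}_k$. A matrix orthogonal to this sum under the trace form lies in the nilradical of each $\mathfrak b_i$. It then kills each line $F^i_1$, so it is zero. This proves the claim.

Consequently the map $(F^1,F^{n+1})$ on $\widetilde Z$ is transverse to the diagonal along $Z$, and so is its restriction to each $D_{i,a}$. Thus $Z$ is smooth of pure dimension, and each $Z\cap D_{i,a}$ has codimension one in $Z$. At a $T$-fixed point, the tangent space of $Z$ is the right side of \eqref{eq:tangent}.

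The map $F\mapsto(F^p_1)_{p\in I}$ from $Z$ to $\GL_k/T$ is $\GL_k$-equivariant with fiber $M$. So $Z\cong\GL_k\times^TM$, and the assertions follow.
\end{proof}

\begin{proposition}\label{prop:resolution}
The variety $M$ is irreducible, and $\pi$ is a resolution of singularities of $\cN$. For each $e\ge0$, there is an equality of $T$-characters
\[
\operatorname{ch}R_e=\chi^T\Big(M,\Sym^e\bigoplus_{j\in J}L_j^*\Big).
\]
\end{proposition}

\begin{proof}
Let $Y^\circ\subseteq Y$ be the open set where $F\in M^\circ$ and $x_j\ne0$ for all $j\in J$. It is dense by Lemma~\ref{lem:smooth}. By Lemma~\ref{lem:flags}, $\pi$ maps $Y^\circ$ bijectively onto $\Pi_f^\circ\cap U_I$. The inverse $x\mapsto((F^i(x)),x)$ is a morphism, since the spaces $x_{[i,j]}$ have constant dimension on $\Pi_f^\circ$. By Theorem~\ref{thm:KLS}, $Y^\circ$ is irreducible, and hence so are $Y$ and $M$. As $\pi$ is proper, it is birational onto $\cN$.

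The affine variety $\cN$ has rational singularities. Therefore $H^0(Y,\cO_Y)=R$, and the higher cohomology of $\cO_Y$ vanishes. Pushing $\cO_Y$ forward to $M$ gives the formula.
\end{proof}

\subsection{Applying Construction~\ref{constr}}
Let $F\in M$ be a $T$-fixed point. By \eqref{eq:tangent}, $T_FM$ is a sum of lines $\Hom(\C e_p,\C e_q)$ with $p\ne q$. Let $\Gamma_F$ be the multiset of the pairs $(p,q)$ which occur. For a coordinate subspace $V$, write $[V]=\sum_{e_p\in V}[p]$ in the free abelian group on $I$.

\begin{lemma}\label{lem:telescope}
At each $T$-fixed point $F$,
\begin{align*}
\sum_{(p,q)\in\Gamma_F}[p]&=\sum_{i\in[n]}[A_i]-(k-1)[\C^k],\text{ and}\\
\sum_{(p,q)\in\Gamma_F}[q]+\sum_{j\in J}[L_j]&=\sum_{i\in[n]}[B_i]-k[\C^k].
\end{align*}
\end{lemma}

\begin{proof}
Each pair $(p,q)$ with $p\neq q$ occurs once in $\mathfrak{gl}_k/\mathfrak t$. This accounts for a term $-(k-1)[\C^k]$ in both sums over $\Gamma_F$.

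Fix $a$. We have $F^i_a=F^{i+1}_a$ whenever $\mu_i\le a$, so periodicity gives
\[
\sum_{i:\,\mu_i>a}\big([F^i_a]-[F^{i+1}_a]\big)=\sum_{i\in[n]}\big([F^i_a]-[F^{i+1}_a]\big)=0.
\]
Hence the domains of the summands in \eqref{eq:tangent} add up to
\[
\sum_{i}\sum_{a=1}^{\mu_i-1}\big([F^i_a]-[F^{i+1}_{a-1}]\big)
=\sum_{i}\sum_{a=1}^{\mu_i-1}\big([F^{i+1}_a]-[F^{i+1}_{a-1}]\big)=\sum_i[A_i].
\]
Their codomains add up to $\sum_{i\in I\cup J}([B_i]-[L_i])$. Now use that $\sum_{p\in I}[L_p]=[\C^k]$, and that $B_i=0$ for $i\notin I\cup J$.
\end{proof}

\begin{theorem}\label{thm:hilb}
Let $d=\dim\cN$. Then
\[
\Hilb(R;t)=\frac{1}{(1-t)^d}\int_Mc(\cA)\,c_t(\cB).
\]
\end{theorem}

\begin{proof}
For $p\in I$, let $X_p$ be the character of $T$ on the dual basis vector $e_p^*$, and let $y_p$ be its equivariant first Chern class. The line $\Hom(\C e_p,\C e_q)$ has character $X_p/X_q$ and Euler class $y_p-y_q$. At a fixed point, define $p_j\in I$ by $L_j=\C e_{p_j}$. Proposition~\ref{prop:resolution} and localization in $K$-theory give
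\begin{equation}\label{eq:Kloc}
\sum_{e\ge0}\tau^e\operatorname{ch}R_e=\sum_{F\in M^T}\ \prod_{j\in J}\frac1{1-\tau X_{p_j}}\prod_{(p,q)\in\Gamma_F}\frac1{1-X_q/X_p}.
\end{equation}
This is an identity of rational functions. The left side can be written with a denominator that is a product of factors $1-\tau X_p$, because $R$ is a quotient of $\C[U_I]$.

Substitute $\tau=t$ and $X_p=X(y_p)$. Since $|\Gamma_F|+|J|=\dim Y=d$, the identities \eqref{eq:mobius} turn the term of $F$ into
\[
\frac1{(1-t)^d}\prod_{j\in J}(1+ty_{p_j})\prod_{(p,q)\in\Gamma_F}\frac{(1+y_p)(1+ty_q)}{y_p-y_q}.
\]
By Lemma~\ref{lem:telescope}, the product of the numerators is the restriction to $F$ of the equivariant class
\[
c^T(\cA)\,c^T_t(\cB)\prod_{p\in I}(1+y_p)^{1-k}(1+ty_p)^{-k}.
\]
Localization in equivariant cohomology now shows that \eqref{eq:Kloc} becomes
\[
\frac{\prod_{p\in I}(1+y_p)^{1-k}(1+ty_p)^{-k}}{(1-t)^d}\int_Mc^T(\cA)\,c_t^T(\cB).
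\]
This equivariant integral is a polynomial in $t$ and the $y_p$. Set every $y_p=0$. Then the integral becomes the ordinary one. Also every $X_p$ becomes $1$, so the left side of \eqref{eq:Kloc} becomes $\Hilb(R;t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:reg}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula for $h_j$ is Theorem~\ref{thm:hilb}. Since $h_0=1$, Proposition~\ref{prop:chern} applies. It shows that the $h$-vector is log-concave with positive entries, and such a sequence is unimodal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
By \eqref{eq:reg} and Proposition~\ref{prop:chern}, we have $\reg(R)=\rho(\cB)$. Here $\cB$ is the quotient of a trivial bundle by $\cK=\bigoplus_iB_i^\perp$. A general point of $\cK$ is a pair $(F,\varphi)$, where $F^i=F^i(x)$ for a general $x\in\cN$ and $\varphi=(\varphi_i)$ is as in the introduction.

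The map $\Pi_f^\circ\cap U_I\cong Y^\circ\to M$ is smooth, so every tangent vector to $M$ at $F$ comes from some $\dot x\in T_x\cN$. For $i\le j\le f(i)$, the equation $\varphi_i(x_j)=0$ holds along any local section of $\cK$. Differentiating gives $\dot\varphi_i(x_j)=-\varphi_i(\dot x_j)$. The $i$th component of $\theta_{F,\varphi}$ is the restriction of $\dot\varphi_i$ to $B_i$, and these vectors $x_j$ span $B_i$. Hence $\theta_{F,\varphi}$ and $\Theta$ have the same rank. The formula for $a(R)$ follows from \eqref{eq:reg}, as $\dim T_x\cN=d$.
\end{proof}

\begin{example}\label{ex:finish}
We continue Example~\ref{ex:mu}. For even $i$, the plane $B_i$ contains the fixed vector $e_{i+1}$, with indices taken modulo $6$. So it moves in a pencil, and $c(B_i^*)=1+b_i$ with $b_i^2=0$. The three pencils give a birational map $M\to(\PP^1)^3$. We have $A_{i-1}=B_i$ for even $i$, and the remaining summands of $\cA$ and $\cB$ are trivial. Therefore
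\[
\sum_jh_jt^j=\int_M\ \prod_{i\in\{2,4,6\}}(1+b_i)(1+tb_i)=(1+t)^3.
\]
The kernel of $\Theta$ consists of the rescalings of $x_2,x_4,x_6$. Corollary~\ref{cor:reg} gives $a(R)=-3$ and $\reg(R)=6-3=3$.
\end{example}

\begin{remark}
Corollary~\ref{cor:reg} reduces the regularity to a single matrix rank, but it is not a diagrammatic rule of the kind sought in \cite{Robichaux}. We do not obtain such a rule. Our argument also does not treat points that are not torus-fixed, or other Lie types.
\end{remark}

\section{Regularity of Quiver Invariants}\label{sec:quiver}
In this section we apply \eqref{eq:mobius} to rings of invariants. Here the rank in Proposition~\ref{prop:chern} can be evaluated in closed form.

\subsection{Path invariants}\label{sec:quiverDef}
Let $Q$ be a finite acyclic quiver, possibly with multiple arrows, and let $V_i=\C^{\alpha_i}$ for each vertex $i$. Number the inner vertices $1,\dots,s$ so that the arrows among them increase the index. The ring of \mydef{path invariants} is
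\[
R_{Q,\alpha}:=\C\Big[\bigoplus_{j\to i}\Hom(V_j,V_i)\Big]^{\GL(V_1)\times\dots\times\GL(V_s)}.
\]
We grade it by the degree in the arrows that end at sinks. By \cite{LP}, it is generated by the entries of the matrix products along paths from sources to sinks. These have degree one. By the Hochster--Roberts theorem, $R_{Q,\alpha}$ is thus a standard graded Cohen--Macaulay domain.

By the first fundamental theorem, the invariants of $\GL(V_i)$ on the arrows at an inner vertex $i$ form the coordinate ring of the $\out_i\times\inn_i$ matrices of rank at most $\alpha_i$. So if $\alpha_i>\min(\inn_i,\out_i)$, lowering $\alpha_i$ to this minimum does not change $R_{Q,\alpha}$. After finitely many such steps $\alpha$ is reduced, which we now assume.

\begin{construction}[Reineke \cite{Reineke}]\label{constr:tower}
Regard $V_j$ as a trivial bundle when $j$ is a source. For $i=1,\dots,s$ in turn, set $W_i:=\bigoplus_{j\to i}V_j$. Pass to the Grassmann bundle of rank $\alpha_i$ quotients of $W_i$, and let $V_i$ now denote the universal quotient. The result is a smooth irreducible projective variety $M$ of dimension $m=\sum_{i=1}^s\alpha_i(\inn_i-\alpha_i)$. Each $V_i$ is globally generated, and hence so are
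\[
\cA:=\bigoplus_{i=1}^sV_i^{\oplus(\inn_i-\alpha_i)}\qquad\text{and}\qquad\cB:=\bigoplus_{i=1}^sV_i^{\oplus(\out_i-\alpha_i)}.
\]
\end{construction}

\subsection{The $h$-vector}

\begin{proposition}\label{prop:quiverHilb}
The $h$-vector of $R_{Q,\alpha}$ is given by $h_j=\int_Mc_{m-j}(\cA)c_j(\cB)$.
\end{proposition}

\begin{proof}
Let $U=\bigoplus V_j^{\oplus\alpha_i}$, where the sum is over the arrows $j\to i$ ending at a sink, and let $N$ be its dimension. The degree $e$ part of $R_{Q,\alpha}$ is the space of invariants in
\[
\Sym^eU\otimes\bigotimes_{i=1}^s\Sym(W_i\otimes V_i^*).
\]
We take invariants one vertex at a time, from $s$ down to $1$.

Consider the vertex $i$, and write $a=\alpha_i$ and $w=\inn_i$. Let $E$ be a polynomial representation of $\GL(V_i)$ with character $\psi$. By Cauchy's formula, taking invariants in $E\otimes\Sym(W_i\otimes V_i^*)$ replaces each Schur module $S_\lambda V_i$ of $E$ by $S_\lambda W_i$. The result is a polynomial representation of $\GL(W_i)$, so the process can continue. By Weyl's formula, its character is
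\begin{equation}\label{eq:weyl}
\sum_{S\subseteq[w],\ |S|=a}\ \frac{\psi(X_p:p\in S)}{\prod_{p\in S,\,q\notin S}(1-X_q/X_p)}.
\end{equation}
We then specialize $X_1,\dots,X_w$ to the variables of the summands of $W_i$, with the variables at sources equal to $1$.

Write every variable as $X(y)$, and regard characters as power series in the variables $y$ over $\C(t)$. The variables at sources have $y=0$. By \eqref{eq:mobius}, the expression \eqref{eq:weyl} equals
\[
\frac1{(1-t)^{a(w-a)}}\sum_{S}\frac{\psi\cdot\prod_{p\in S}(1+y_p)^{w-a}\prod_{q\notin S}(1+ty_q)^{a}}{\prod_{p\in S,\,q\notin S}(y_p-y_q)}.
\]
When the $y$ are read as Chern roots, this sum is the usual formula for the pushforward from the $i$th Grassmann bundle of the class
\[
\psi\cdot c(V_i)^{w-a}\big(c_t(W_i)/c_t(V_i)\big)^a.
\]
Let $\psi_e$ be the character of $\Sym^eU$. Iterating and using the projection formula gives
\[
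\dim(R_{Q,\alpha})_e=\frac1{(1-t)^m}\int_M\psi_e\cdot c(\cA)\prod_{i=1}^s\big(c_t(W_i)/c_t(V_i)\big)^{\alpha_i}.
\]
Multiply by $\tau^e$ and sum over $e$. We have $\sum_e\tau^e\psi_e=\prod(1-\tau X(y))^{-1}$, where $y$ runs over the Chern roots of $U$. Since classes of positive degree on $M$ are nilpotent, this is a rational function of $\tau$ whose only pole is at $\tau=1$. So we may set $\tau=t$. By \eqref{eq:mobius}, the product becomes $c_t(U)/(1-t)^N$.

The total exponent of $c_t(V_i)$ is now $\out_i-\alpha_i$ for each inner vertex $i$. Hence
\[
\Hilb(R_{Q,\alpha};t)=\frac1{(1-t)^{m+N}}\int_Mc(\cA)\,c_t(\cB).
\]
The numerator has constant term $1$, so Proposition~\ref{prop:chern} shows that its coefficients are nonnegative. It therefore does not vanish at $t=1$, and its coefficients form the $h$-vector.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quiver} and Corollary~\ref{cor:flow}}
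We need a theorem of Schofield \cite[Theorem 5.4]{Schofield}. Let $\langle\beta,\gamma\rangle=\sum_i\beta_i\gamma_i-\sum_{j\to i}\beta_j\gamma_i$ be the Euler form of an acyclic quiver. Then a general pair of representations $(E,V)$ of dimensions $(\beta,\alpha)$ satisfies
\begin{equation}\label{eq:schofield}
\dim\Hom(E,V)=\max_{\gamma\hookrightarrow\alpha}\langle\beta,\gamma\rangle.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
Log-concavity follows from Propositions~\ref{prop:chern} and~\ref{prop:quiverHilb}. Together with \eqref{eq:reg}, they also give $\reg(R_{Q,\alpha})=\rho(\cB)$. It remains to compute this rank.

Let $Q'$ be the full subquiver on the inner vertices. Let $P_i$ be its indecomposable projective representation at $i$, so that $\Hom(P_i,V)=V_i$. Let $u_i$ be the contribution of the sources of $Q$ to $\inn_i$, and put
\[
P=\bigoplus_iP_i^{\oplus u_i}\qquad\text{and}\qquad P'=\bigoplus_iP_i^{\oplus(\out_i-\alpha_i)}.
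\]
Then $M$ is the variety of quotients $V=P/K$ of dimension $\alpha$, and its tangent space is $\Hom(K,V)$. The representations $V$ that occur form a dense open set of all representations of $Q'$ of dimension $\alpha$. The subrepresentation $K$ is projective, and comparing dimension vectors gives $K\cong\bigoplus_iP_i^{\oplus(\inn_i-\alpha_i)}$.

The fiber of $\cB$ is $\Hom(P',V)=\Hom(P',P)/\Hom(P',K)$. For $g\in\Hom(P',K)$, the map $\theta$ is composition with $g$:
\[
g^*:\Hom(K,V)\to\Hom(P',V).
\]
Its domain has dimension $m$. Set $\delta(\gamma)=\sum_i\gamma_i(\inn_i-\out_i)$. We must show that the least value of $\dim\ker g^*$ is $\max_{\gamma\hookrightarrow\alpha}\delta(\gamma)$.

Suppose $V'\subseteq V$ has dimension $\gamma$. Then $g^*$ maps $\Hom(K,V')$ into $\Hom(P',V')$. The dimensions of these spaces differ by $\delta(\gamma)$, so $\dim\ker g^*\ge\delta(\gamma)$.

For the reverse inequality, add to $Q'$ a vertex $\infty$ with one arrow to each inner vertex. Extend $V$, $K$ and $P'$ by zero. For large $c$, the vector
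\[
\beta=\underline{\dim}\,K+c\,\underline{\dim}\,P_\infty-\underline{\dim}\,P'
\]
is nonnegative. It satisfies $\langle\beta,\gamma\rangle=\delta(\gamma)$ for $\gamma$ supported on $Q'$.

Let $(E,V)$ be a general pair of dimensions $(\beta,\alpha)$. At each inner vertex $i$, the map $\bigoplus_{j\to i}E_j\to E_i$ has maximal rank. The dimensions of its cokernel and kernel are the multiplicities of $P_i$ in degrees $0$ and $1$ of the minimal projective resolution of $E$. These multiplicities are therefore $\max(\inn_i-\out_i,0)$ and $\max(\out_i-\inn_i,0)$. Add $\min(\inn_i,\out_i)-\alpha_i$ copies of the identity map of $P_i$ for each $i$. We obtain an exact sequence
\[
0\to P'\to K\oplus P_\infty^{\oplus c}\to E\to0.
\]
Let $g$ be the component $P'\to K$. Since $\Hom(P_\infty,V)=0$, we have $\ker g^*=\Hom(E,V)$. By \eqref{eq:schofield}, its dimension is $\max_{\gamma\hookrightarrow\alpha}\delta(\gamma)$.
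\end{proof}

The \mydef{unit flow polytope} $\mathcal F_Q$ consists of the nonnegative weightings of the arrows of $Q$ that are conserved at each inner vertex and send total weight $1$ into the sinks. Its \mydef{$h^*$-vector} lists the coefficients of the numerator of its Ehrhart series.

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Take each $\alpha_i=1$. The invariant monomials of degree $e$ are those whose exponent vectors are lattice points of $e\mathcal F_Q$. So the Hilbert series of $R_{Q,\alpha}$ is the Ehrhart series of $\mathcal F_Q$, and Theorem~\ref{thm:quiver} applies.
\end{proof}

\begin{example}
Let $Q$ be a path with two arrows and let $\alpha=(a,r,b)$, where $r\le\min(a,b)$. Then $R_{Q,\alpha}$ is the coordinate ring of the $b\times a$ matrices of rank at most $r$. Theorem~\ref{thm:quiver} gives the known value \cite{BH}
\[
\reg(R_{Q,\alpha})=r(a-r)-r\max(a-b,0)=r(\min(a,b)-r).
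\]
For $\alpha=(3,2,3)$ the $h$-vector is $(1,1,1)$, so equality can occur in the log-concavity inequalities. For $\alpha=(4,2,4)$, Proposition~\ref{prop:quiverHilb} gives
\[
\int_{\mathrm{Gr}(2,4)}c(V)^2c_t(V)^2=1+4t+10t^2+4t^3+t^4,
\]
which has no real roots. Both rings are also positroid patches. Thus log-concavity cannot be strengthened to real-rootedness in either Theorem~\ref{thm:main} or Theorem~\ref{thm:quiver}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BV} W.~Baldoni and M.~Vergne, \emph{Kostant partitions functions and flow polytopes}, Transform. Groups 13 (2008).

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

\bibitem{BW} S.~Billey and J.~Weaver, \emph{Criteria for smoothness of positroid varieties via pattern avoidance, Johnson graphs, and spirographs}, preprint (2022).

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{On the computation of $a$-invariants}, Manuscripta Math. 77 (1992).

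\bibitem{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, and J.~Simental, \emph{Positroid links and braid varieties}, preprint (2021).

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no, and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020).

\bibitem{Ferroni} L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem{KLS13} A.~Knutson, T.~Lam, and D.~Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013).

\bibitem{KLS14} A.~Knutson, T.~Lam, and D.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. 687 (2014).

\bibitem{Lazarsfeld} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem{NW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

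\bibitem{NR} G.~Niesi and L.~Robbiano, \emph{Disproving Hibi's conjecture with CoCoA or projective curves with bad Hilbert functions}, in Computational Algebraic Geometry, Birkh\"auser, 1993.

\bibitem{PSW} O.~Pechenik, D.~Speyer, and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. 30 (2024).

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{RRW} J.~Rajchgot, C.~Robichaux, and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties}, J. Algebra 617 (2023).

\bibitem{Reineke} M.~Reineke, \emph{Framed quiver moduli, cohomology, and quantum groups}, J. Algebra 320 (2008).

\bibitem{Robichaux} C.~Robichaux, \emph{Castelnuovo--Mumford regularity for $321$-avoiding Kazhdan--Lusztig varieties}, preprint (2023).

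\bibitem{Rubey} M.~Rubey, \emph{The $h$-vector of a ladder determinantal ring cogenerated by $2\times2$ minors is log-concave}, arXiv:math/0205212.

\bibitem{Schofield} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem{STWZ} V.~Shende, D.~Treumann, H.~Williams, and E.~Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

\bibitem{Snider} M.~Snider, \emph{Positroid varieties on affine patches}, Ph.D. thesis, Cornell University.

\bibitem{Stanley} R.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989).

\end{thebibliography}

\end{document}
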